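\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Entropy and exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that, on a group of exponential growth, the entropy of $n$ steps of a symmetric random walk is at least of order $\sqrt n$. We prove this for elementary amenable groups, and for groups having a solvable normal subgroup with quotient of subexponential growth. The general case remains open, but we show that any counterexample would give rise to a sequence of expanders with respect to all Hadamard spaces.
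\end{abstract}

\noindent\textbf{AMS Classification numbers}\quad Primary: 60B15. Secondary: 20F69, 20F65, 05C48.

\noindent\textbf{Keywords:} Random walk, entropy, growth, elementary amenable group, Hadamard space.

\bigskip

This paper is concerned with how slowly the entropy $H(n)$ of $n$ steps of a symmetric random walk can increase on a group of exponential growth. The heat kernel estimate of Varopoulos~\cite{V} gives $H(n)\ge cn^{1/3}$, whereas on the lamplighter group $(\Z/2)\wr\Z$ the entropy has order $\sqrt n$. A folklore conjecture, recorded by Gournay~\cite{Go}, asserts that $H(n)\ge c\sqrt n$ always holds. It is the counterpart for entropy of the diffusive bound of Lee and Peres~\cite{LP} for the rate of escape. We prove the conjecture for all elementary amenable groups, and for all groups which have a solvable normal subgroup with quotient of subexponential growth. (For solvable groups themselves we make no claim of novelty.) We do \emph{not} prove it in general. For arbitrary groups we show that its failure would resolve a well-known problem in coarse geometry, by producing a space of bounded geometry which embeds coarsely in no Hadamard space; see \cite{Gr,MN3} and \cite[Questions 19--21]{EMN}.

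Section~1 reduces lower bounds for entropy to counting independent conjugates of one element along the path of the walk. For permutational wreath products this is the method of inverted orbits \cite{BE,AV}. The main step is taken in Section~2, where we bound the dimension spanned by an inverted orbit in an arbitrary linear representation. Section~3 obtains independent conjugates from real characters, and Section~4 combines the two sources to prove the unconditional results, Theorems~\ref{solv} and~\ref{EA}. Section~5 contains the result on arbitrary groups.

\section{Switches along a random walk}

Throughout, $G$ is a finitely generated group. A \emph{step law} on $G$ is a symmetric probability measure $\mu$ whose support $S$ is finite and generates $G$. We write $X_n$ for the product of $n$ independent samples from $\mu$, and $H(n)$ for the Shannon entropy of $X_n$. The function $H$ is nondecreasing and subadditive~\cite{KV}. The ball of radius $r$ in the word metric is $B(r)$.

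\begin{Defn}
The group $G$ is \emph{diffusive} if for every step law there is $c>0$ such that $H(n)\ge c\sqrt n$ for all $n$.
\end{Defn}

Entropy does not increase under maps, so a group with a diffusive quotient is diffusive. The entropy of $n$ steps of $(\frac12\delta_1+\frac12\mu)^{*k}$ is at most $kH(n)+\log(kn+1)$. In proving that $G$ is diffusive we may therefore suppose that $S$ contains the identity and any one element $a$ chosen in advance.

Having done so, write
\[ \mu=\mu'+\tfrac\theta2(\delta_1+\delta_a)+\tfrac\theta2(\delta_1+\delta_{a^{-1}}), \]
where $\theta>0$ is so small that $\mu'$ is positive on $S$. The walk can now be generated from a sequence of independent \emph{instructions} and a sequence of independent fair bits $\eps_j\in\{0,1\}$. With probability $\mu'(s)$ the $j$th instruction is the \emph{move} $s$, and the $j$th step is $s$. With probability $\theta$ each it is one of the two \emph{switches} $a^{\pm1}$, and the step is $a^{\pm\eps_j}$.

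Let $Y_j$ be the product of the moves among the first $j$ instructions. This is a random walk with step law $\mu'+2\theta\delta_1$. If the $j$th instruction is the switch $a^{\pm1}$, put $b_j=Y_ja^{\pm1}Y_j^{-1}$. Then
\[ X_n=\Bigl(\prod_j b_j^{\eps_j}\Bigr)Y_n, \]
the product being taken over the switch times $j\le n$ in increasing order.

\begin{Lemma}\label{switch}
Let $J$ be a set of switch times in $[1,n]$, determined by the instructions. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] for each $j\in J$, the element $b_j$ lies outside the subgroup generated by the $b_i$ for all switch times $i<j$;
\item[\rm(ii)] $a$ lies in an abelian normal subgroup, and the $b_j$, $j\in J$, satisfy no nontrivial relation with coefficients $0,\pm1$.
\end{itemize}
Then $H(n)\ge (\log 2)\,\E|J|$.
\end{Lemma}

\begin{proof}
Condition on the instructions and on the bits $\eps_i$, $i\notin J$. It is enough to show that $X_n$ then determines the remaining bits. In case (ii) this is immediate. In case (i) let $j$ be the largest element of $J$. The factors to the right of $b_j^{\eps_j}$ are known, and hence so is the partial product ending with $b_j^{\eps_j}$. This partial product belongs to the subgroup named in (i) exactly when $\eps_j=0$. Having found $\eps_j$, we repeat the argument with the next largest element of $J$.
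\end{proof}

\section{The span of a random orbit}

For a permutation representation, the next result amounts to the familiar lower bound for the range of a random walk on an infinite graph. A general representation has no invariant basis, and a subspace of small dimension may contain a very large part of an orbit. We use instead a version for subspaces of the evolving set process of Morris and Peres~\cite{MP}, together with the uncrossing argument familiar from the theory of submodular functions.

\begin{Thm}\label{span}
Let $G$ act linearly on a vector space over any field, and let $v$ be a vector whose orbit spans an infinite-dimensional subspace. Let $Y_n$ be a random walk whose step law gives mass at least $p$ to each point of its support $S$, where $1\in S$. Then
\[ \E\dim\langle Y_0v,Y_1v,\dots,Y_nv\rangle\ \ge\ \sqrt{pn/2}. \]
\end{Thm}

\begin{proof}
For a finite-dimensional subspace $U$ put
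\[ \Phi_k(U)=\E\dim\bigl(\langle Y_0v,\dots,Y_{k-1}v\rangle+Y_kU\bigr). \]
Then $\Phi_0=\dim$, the quantity to be estimated is $\Phi_n(\langle v\rangle)$, and
\[ \Phi_{k+1}(U)=\E\,\Phi_k(\langle v\rangle+\zeta U), \]
where $\zeta$ is one step of the walk. The function $U\mapsto\Phi_k(\langle v\rangle+U)$ is an average of functions of the form $U\mapsto\dim(F+U)$, and each of these is submodular:
\[ \dim\bigl(F+(U\cap U')\bigr)+\dim(F+U+U')\le\dim(F+U)+\dim(F+U'). \]

We define a Markov chain of finite-dimensional subspaces containing $v$, beginning with $U_0=\langle v\rangle$. Since $U_j$ cannot be invariant, we can choose $s\in S$ with $sU_j\ne U_j$. Take the law of $\zeta U_j$, remove mass $p$ from each of $U_j$ and $sU_j$, and put mass $p$ on each of $U_j\cap sU_j$ and $U_j+sU_j$. Sample a subspace from the resulting law, and add $\langle v\rangle$ to it to obtain $U_{j+1}$. Submodularity gives $\E[\Phi_k(U_{j+1})\mid U_j]\le\Phi_{k+1}(U_j)$, and therefore
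\[ \E\dim U_n\le\Phi_n(\langle v\rangle). \]

Let $Z_k$ be a sum of $k$ independent variables, each equal to $1$ with probability $p$, to $-1$ with probability $p$, and to $0$ otherwise. The function $\psi_k(x)=\E|x+Z_k|$ is convex and even, and so is nondecreasing for $x\ge0$. If $\dim U_j=m$, then $U_j\cap sU_j$ and $U_j+sU_j$ have dimensions $m-d\ge0$ and $m+d$ for some $d\ge1$. Hence
\begin{align*}
\E[\psi_k(\dim U_{j+1})\mid U_j]&\ge p\psi_k(m-d)+p\psi_k(m+d)+(1-2p)\psi_k(m)\\
&\ge\psi_{k+1}(m).
\end{align*}
It follows that $\E\dim U_n\ge\psi_n(1)\ge\max(1,\E|Z_n|)$. Put $\sigma^2=\E Z_n^2=2pn$. If $\sigma\ge1$, then $\E Z_n^4\le\sigma^2+3\sigma^4\le4\sigma^4$, and H\"older's inequality gives $\E|Z_n|\ge\sigma/2$. So $\E\dim U_n\ge\sigma/2$ in every case.
\end{proof}

\begin{Cor}\label{rank}
Let $A$ be an abelian normal subgroup of $G$ and let $a\in A$. Then $G$ is diffusive in each of the following cases:
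\begin{itemize}
\item[\rm(i)] the conjugates of $a$ span an infinite-dimensional subspace of $A\otimes\Q$;
\item[\rm(ii)] $a$ has finite order and infinitely many conjugates.
\end{itemize}
\end{Cor}

\begin{proof}
In case (i) put $v=a\otimes1$. Let $J$ consist of the switch times $j\le n$ for which $Y_{j-1}v\notin\langle Y_iv:i\le j-2\rangle$. At any switch time $i$ we have $b_i\otimes1=\pm Y_{i-1}v$, so $J$ satisfies Lemma~\ref{switch}(i). The $j$th instruction is independent of the earlier ones, whence
\[ \E|J|=2\theta\,\E\dim\langle Y_0v,\dots,Y_{n-1}v\rangle. \]
Now apply Theorem~\ref{span}.

In case (ii) let $M$ be the normal closure of $a$, written additively, and let the order of $a$ be the product of primes $q_1\cdots q_k$. The subgroups $M_i=q_1\cdots q_iM$ are normal in $G$, and some $M_i/M_{i+1}$ is infinite. This quotient is a vector space over a prime field, spanned by the conjugates of one element. The same argument, applied to that vector space, shows that $G/M_{i+1}$ is diffusive.
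\end{proof}

\begin{Example}
Let $Q$ be any finitely generated group, for instance one of intermediate growth, and let $M$ be any infinite finitely generated $\mathbb F_qQ$--module. Then $M\rtimes Q$ is diffusive. The lamplighter group shows that the exponent $\frac12$ cannot be increased, either here or in Theorem~\ref{span}.
\end{Example}

\section{Real characters}

In the next three statements $G_0$ is a normal subgroup of finite index in $G$. Fix a transversal $\mathcal T\ni1$ and write $Y_j=g_jc_j$, with $g_j\in G_0$ and $c_j\in\mathcal T$. The elements $g_j^{-1}g_{j+1}$ range over a finite set. By a \emph{character} we mean a nonzero homomorphism to $\R$.

\begin{Lemma}\label{descend}
For each character $\chi$ of $G_0$ there is $c>0$ such that, for all large $n$,
\[ \E\max_{j\le n}\bigl(-\chi(g_j)\bigr)\ge c\sqrt n. \]
\end{Lemma}

\begin{proof}
Extend $\chi$ to a function on $G$ by letting it take the value $\chi(g)$ throughout $g\mathcal T$. The increment $\chi(xs)-\chi(x)$ depends only on $s$ and on the image of $x$ in $G/G_0$, and it changes sign when the edge is reversed. By the symmetry of the step law, the expected increment has average zero over $G/G_0$. Solving the Poisson equation on this finite group, we find a function $\beta$ on $G/G_0$ such that $u=\chi+\beta$ is harmonic and $u(1)=0$.

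The martingale $u(Y_n)$ has bounded increments, so its fourth moment is $O(n^2)$. The conditional variance of an increment depends only on the position in $G/G_0$, and it is not identically zero because $u$ is unbounded. Thus $\E u(Y_n)^2$ grows linearly. H\"older's inequality shows that $\E|u(Y_n)|$ is at least of order $\sqrt n$. Since $\E u(Y_n)=0$, the same is true of the expected negative part.
\end{proof}

\begin{Prop}\label{eigen}
Let $\chi$ be a character of $G_0$, let $A$ be an abelian normal subgroup of $G$, and let $\varphi$ be a nonzero homomorphism from $A$ to the additive group of a field with an absolute value. Suppose that
\[ |\varphi(gag^{-1})|=e^{\chi(g)}|\varphi(a)|\qquad(g\in G_0,\ a\in A). \]
Then $G$ is diffusive.
\end{Prop}

\begin{proof}
Use for the switches an element $a$ with $\varphi(a)\ne0$. Let $\Lambda$ bound the increments of $\chi(g_j)$. For $l\ge1$ let $j_l$ be the first time at which $\chi(g_j)\le-l(\Lambda+2)$. The numbers $\chi(g_{j_l})$ differ from one another by at least $2$.

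Choose words in $S$, of a common length $k$, spelling the inverses of the elements of $\mathcal T$. With conditional probability bounded below, the time $j_l$ is followed by the $k$ moves spelling $c_{j_l}^{-1}$ and then by a switch. Let $J$ be the set of switch times up to $n$ which arise in this way. By Lemma~\ref{descend}, $\E|J|$ is at least of order $\sqrt n$.

The conjugate $b$ belonging to such a switch has $|\varphi(b)|=e^{\chi(g_{j_l})}|\varphi(a)|$. In any finite collection of these numbers the largest exceeds the sum of the others. Hence Lemma~\ref{switch}(ii) applies.
\end{proof}

We need the following theorem of Bieri, Neumann and Strebel \cite[Theorem B1]{BNS}; for this formulation see \cite[Chapter A]{St}. Let $\Gamma$ be the Cayley graph of a group $K$ with respect to a finite symmetric generating set. Given a character $\chi$ of $K$, let $\Gamma_\tau$ be the subgraph spanned by $\{\chi\ge\tau\}$. Then \emph{a subgroup $N\supseteq[K,K]$ is finitely generated if and only if $\Gamma_0$ is connected for every character that vanishes on $N$.}

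\begin{Prop}\label{comm}
If $[G_0,G_0]$ is not finitely generated, then $G$ is diffusive.
\end{Prop}

\begin{proof}
Fix a Cayley graph $\Gamma$ of $G_0$ and a character $\chi$ for which $\Gamma_0$ is disconnected. Every vertex $g$ of $\Gamma_0$ is joined in $\Gamma_0$ to an element of $[G_0,G_0]$. Indeed, rearrange a word for $g$ so that the letters on which $\chi$ is positive come first; if $w$ is the new word, then the path labelled $w$ from $gw^{-1}$ to $g$ stays in $\Gamma_0$. Consequently some $a\in[G_0,G_0]$ is not joined to $1$ in $\Gamma_0$. We use this element for the switches. All its conjugates in $G$ lie in the kernel of $\chi$.

Choose $C$ so that each of the finitely many possible values of $g_i^{-1}g_{i+1}$ and of $c_ia^{\pm1}c_i^{-1}$ is joined to $1$ in $\Gamma_{-C}$. Choose a generator $t$ of $\Gamma$ with $\chi(t)<0$, and $m\ge1$ with $\chi(t^m)\le-C$. Finally choose words in $S$, of a common length $k$, spelling the elements $c^{-1}t^m$ for $c\in\mathcal T$.

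Call $j$ a \emph{record} if $\chi(g_j)\le\chi(g_i)$ for all $i\le j$. Let $J$ be the set of switch times $j+k+1\le n$ such that $j$ is a record and is followed by the $k$ moves spelling $c_j^{-1}t^m$. Since $\chi(g_j)$ has bounded increments, Lemma~\ref{descend} shows that the expected number of records, and hence $\E|J|$, is at least of order $\sqrt n$.

Consider $j+k+1\in J$, and put $g=g_jt^m$ and $\tau=\chi(g)$. The vertices $g_0,\dots,g_j$ and $g$ lie in one component $\mathcal C$ of $\Gamma_\tau$. The kernel of $\chi$ permutes the components of $\Gamma_\tau$ by left multiplication. Any earlier switch time $i$ satisfies $i\le j$, so that
\[ b_ig_i=g_i\,c_ia^{\pm1}c_i^{-1}\in\mathcal C; \]
thus $b_i$ stabilizes $\mathcal C$. On the other hand $ga\notin\mathcal C$ by the choice of $a$, so $b_{j+k+1}=ga^{\pm1}g^{-1}$ does not stabilize $\mathcal C$. Hence Lemma~\ref{switch}(i) applies.
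\end{proof}

The theorem quoted above concerns abelian quotients. To reach nilpotent ones we use the distortion of commutators. Let $\gamma_i$ denote the terms of the lower central series of a finitely generated group $G_0=\gamma_1$.

\begin{Lemma}\label{lcs}
If $\gamma_2$ is finitely generated, then so is every $\gamma_i$.
\end{Lemma}

\begin{proof}
Suppose that $i\ge2$ and that $K=\gamma_i$ is finitely generated, with Cayley graph $\Gamma$. Let $\chi$ be a character of $K$ vanishing on $\gamma_{i+1}$. We must show that $\Gamma_0$ is connected. By the \emph{height} of a path we mean the least value of $\chi$ on it.

The character $\chi$ is invariant under conjugation by $G_0$. Conjugation by a generator of $G_0$ can be carried out on words in the generators of $K$, letter by letter, and it lowers the height of the corresponding path from $1$ by at most a constant. It follows that, for $t\in G_0$ of word length $\ell$ and any generator $k$ of $K$, there is a path from $1$ to $t^{-1}kt$ of height at least $-C(\ell+1)$.

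Choose $x\in\gamma_{i-1}$ and $y\in G_0$ with $\chi([x,y])>0$. The element $t=[x^m,y^m]$ has length $O(m)$ in $G_0$, while $\chi(t)=m^2\chi([x,y])$. Fix $m$ so large that $\chi(t)\ge C(\ell+1)+1$. Then for each edge $(u,uk)$ of $\Gamma$ the vertices $ut$ and $ukt$ are joined by a path of height at least $\chi(u)+1$. So a path from $u$ to $u'$ gives rise to a path from $ut$ to $u't$ whose height is greater by at least $1$. Iterating, we see that $ut^q$ and $u't^q$ are joined in $\Gamma_0$ for large $q$.

If $\chi(u)$ is large enough, then $u$ is joined in $\Gamma_0$ to every $ut^q$, $q\ge0$. Every vertex of $\Gamma_0$ is joined in $\Gamma_0$ to such a $u$, and so $\Gamma_0$ is connected.
\end{proof}

\begin{Thm}\label{kernel}
Suppose that $G$ is not diffusive. If $N$ is a normal subgroup and $G/N$ is virtually nilpotent, then $N$ is finitely generated.
\end{Thm}

\begin{proof}
Choose a normal subgroup $G_0\supseteq N$ of finite index with $G_0/N$ nilpotent. Then $N$ contains some $\gamma_i$. This subgroup is finitely generated by Proposition~\ref{comm} and Lemma~\ref{lcs}. The quotient $N/\gamma_i$ is a subgroup of a finitely generated nilpotent group, so it too is finitely generated.
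\end{proof}

For groups of subexponential growth, conclusions of this kind go back to Milnor~\cite{M} and Rosset~\cite{R}.

\section{Two classes of diffusive groups}

We begin by locating the source of exponential growth in an extension. The counting argument is the one used by Zheng~\cite{Z} for FC-central extensions.

\begin{Lemma}\label{growth}
Let $A$ be a normal subgroup such that $G/A$ has subexponential growth. For finite $F\subseteq A$, let $P_F(r)$ be the number of elements that are products of at most $r$ factors $gfg^{-1}$, with $f\in F$ and $g\in B(r)$. If every $P_F$ grows subexponentially, then so does $G$.
\end{Lemma}

\begin{proof}
Given $\eta>0$, choose $R\ge1$ so that $B(R)$ meets at most $e^{\eta R}$ cosets of $A$. Choose representatives in $B(R)$ for these cosets, and put $F=A\cap B(2R)$. An element of $B(kR)$ can be written $f_1\sigma_1\cdots f_k\sigma_k$, where $f_i\in F$ and the $\sigma_i$ are representatives. Moving the $\sigma_i$ to the right shows that $|B(kR)|\le P_F(kR)e^{\eta kR}$.
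\end{proof}

\begin{Thm}\label{solv}
Suppose that $G$ has exponential growth, and that it has a solvable normal subgroup whose quotient has subexponential growth. Then $G$ is diffusive.
\end{Thm}

\begin{proof}
By induction along the derived series, it suffices to prove the following statement. If $G$ is not diffusive, $A$ is an abelian normal subgroup, and $G/A$ has subexponential growth, then $G$ has subexponential growth.

Let $F\subseteq A$ be finite, let $M$ be its normal closure, and let $V=M\otimes\Q$. By Corollary~\ref{rank}(i), $V$ is finite-dimensional. The image of $G$ in $GL(V)$ is a quotient of $G/A$. Being linear and of subexponential growth, it is virtually nilpotent \cite{T,M,W}. Choose a normal subgroup $G_0$ of finite index whose image has connected nilpotent Zariski closure. Then $V\otimes\overline\Q$ is a direct sum of invariant subspaces, on each of which $G_0$ acts as the product of a homomorphism $\alpha\colon G_0\to\overline\Q^\times$ and a unipotent representation.

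For each such $\alpha$ there is a nonzero linear functional $\varphi$ with $\varphi(gv)=\alpha(g)\varphi(v)$, and $\varphi$ does not vanish on $M$. Proposition~\ref{eigen} forces $|\alpha(g)|=1$ for every $g\in G_0$ and every absolute value on $\overline\Q$. By Kronecker's theorem the values of $\alpha$ are roots of unity, so $\alpha$ has finite image. After making $G_0$ smaller we may therefore assume that it acts unipotently on $V$.

Sufficiently long products of operators $g-1$, $g\in G_0$, now vanish on $V$. Hence each element of $B(r)$ acts on $V$ as an integer combination of a fixed finite set of operators, with coefficients bounded by a polynomial in $r$. The products counted by $P_F(r)$ thus have only polynomially many images in $A/T$, where $T$ is the torsion subgroup of $A$. Lemma~\ref{growth} shows that $G/T$ has subexponential growth.

By Corollary~\ref{rank}(ii), every finite subset of $T$ has finite normal closure. A second application of Lemma~\ref{growth}, with $T$ in place of $A$, completes the proof.
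\end{proof}

For the next result we use the description of the elementary amenable groups given in \cite[Lemma 3.1]{KLM}. They form the union of classes $\mathfrak X_\alpha$, indexed by the ordinals and closed under taking subgroups. The class $\mathfrak X_0$ consists of the trivial group, and at limit ordinals one takes unions. A group belongs to $\mathfrak X_{\alpha+1}$ if it has a normal subgroup which is locally in $\mathfrak X_\alpha$, with finitely generated virtually abelian quotient.

\begin{Thm}\label{EA}
A finitely generated elementary amenable group is either virtually nilpotent or diffusive.
\end{Thm}

\begin{proof}
Suppose that $G$ is not diffusive. Among the finitely generated normal subgroups $K$ with $G/K$ virtually nilpotent, choose one belonging to $\mathfrak X_\beta$ for the least possible $\beta$. We must show that $\beta=0$.

If not, then $\beta=\alpha+1$, and $K$ has a characteristic subgroup $K_1$ of finite index such that $N=[K_1,K_1]$ is locally in $\mathfrak X_\alpha$. The group $G/N$ is virtually polycyclic and is not diffusive. It has subexponential growth by Theorem~\ref{solv}, and so it is virtually nilpotent~\cite{W}. Theorem~\ref{kernel} now shows that $N$ is finitely generated. Thus $N\in\mathfrak X_\alpha$, contrary to the choice of $K$.
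\end{proof}

\section{Arbitrary groups and Hadamard spaces}

A \emph{Hadamard space} is a complete CAT(0) space. Every finitely supported random point $z$ of such a space has a barycenter $b$, which satisfies
\begin{equation}\label{bary}
\E\, d(y,z)^2\ge d(y,b)^2+\E\, d(b,z)^2\qquad\text{for all }y;
\end{equation}
see~\cite{Stu}. The maps from a finite set $V$ to a Hadamard space, with the root mean square distance, form another Hadamard space, on which the permutations of $V$ act isometrically. A sequence of regular graphs of fixed degree, whose sizes tend to infinity, is an \emph{expander with respect to all Hadamard spaces} if there is a constant $\gamma$ with the following property: for every map $f$ from one of the graphs to a Hadamard space, the mean of $d(f(u),f(u'))^2$ over all pairs is at most $\gamma$ times its mean over edges. Such a sequence cannot be embedded coarsely in a Hadamard space.

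Mendel and Naor \cite{MN1,MN2} showed that the zigzag iteration of \cite{RVW} works for these targets once suitable graphs are available with which to start it. We shall show that a random walk of abnormally small entropy can take the place of those graphs.

When a group acts isometrically on a Hadamard space and $\lambda$ is a finitely supported probability measure on the group, write
\[ \En_\lambda(y)=\int d(y,gy)^2\,d\lambda(g),\qquad \lambda_{[n]}=\frac1{2n}\sum_{0\le j<2n}\lambda^{*j}. \]
The first lemma is a standard use of iterated barycenters; compare \cite{Gr,NS,MN2}.

\begin{Lemma}\label{smooth}
Suppose that $\lambda(1)\ge\frac12$, and put $\En=\En_{\lambda_{[n]}}(y)$. Then $\En_{\lambda^{*j}}(y)\le8\En$ for $j\le n$, and there is a point $z$ with
\[ d(y,z)^2\le8\En,\qquad \En_\lambda(z)\le32\En/n. \]
\end{Lemma}

\begin{proof}
Put $\Psi_j=\En_{\lambda^{*j}}(y)$. The triangle inequality gives $\Psi_j\le2\Psi_{j+i}+2\Psi_i$, and averaging over $0\le i<n$ gives the first assertion.

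Let $\xi,\xi'$ be independent with law $\lambda$. Put $y_0=y$, let $y_{i+1}$ be the barycenter of $\xi y_i$, and put $v_i=\E\, d(y_{i+1},\xi y_i)^2$. Repeated use of \eqref{bary} yields
\[ \Psi_j\ge d(y,y_j)^2+v_0+\dots+v_{j-1}. \]
Hence $v_i\le8\En/n$ for some $i<n$, and $z=y_i$ satisfies $d(y,z)^2\le8\En$. Since $\lambda(1)\ge\frac12$, we have $\En_\lambda(z)\le\E\, d(\xi z,\xi'z)^2\le4v_i$.
\end{proof}

In the next two statements $G$ is infinite and amenable, $\mu$ is a step law with $\mu(1)\ge\frac12$, and $p$ is the least mass of a point of $S$. Balls are taken with respect to $S$. For $n\ge1/p$ put
\[ r=\lfloor\sqrt{pn}\rfloor,\qquad H^*=H(n)+\log2n. \]
The constants $C,C_0,C_1,C_2$ are absolute. If $f$ is a map from $\Z/D\times\Omega$ to a Hadamard space, we write
\[ W(f)=\E\, d\bigl(f(u,x),f(u',x)\bigr)^2, \]
where $u,u',x$ are independent and uniform.

\begin{Prop}\label{base}
Let $D$ be a positive integer with $8n^2D^2\le|B(r)|$. There are a finite set $\Omega$ and a probability measure $\lambda_0$, supported on at most $e^{C_1H^*}$ permutations of $\Z/D\times\Omega$, such that $W(f)\le C_0\En_{\lambda_0}(f)$ for every map $f$ to a Hadamard space.
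\end{Prop}

\begin{proof}
Regard $\mu$ as a measure on the free group with basis $S\setminus\{1\}$, and put $\nu=\mu_{[n]}$. By a word we shall mean a positive word in this basis. The image $\bar\nu$ of $\nu$ in $G$ has entropy at most $2H^*$. Let $\eps>0$ be an absolute constant to be chosen below. By Markov's inequality there is a set $T\subseteq B(2n)$ with $\bar\nu(T)\ge1-\eps$ and $|T|\le e^{2H^*/\eps}$. Choose a word $\hat g$ of length at most $2n$ for each $g\in T$.

We first construct the permutations. Put $q=n^2$. Take a F\o lner set $\Omega\subseteq G$, and extend the partial left multiplication by each generator to a permutation of $\Omega$. Outside a set $\Omega_0$, each word of length at most $2n$ acts as left multiplication by its image in $G$. We may choose $\Omega$ so that the union of the images of $\Omega_0$ under these words has size at most $|\Omega|/2q$.

Choose a function $h\colon\Omega\to\Z/D$ at random. For $x\notin\Omega_0$, Chebyshev's inequality shows that, except with probability at most $4D^2/|B(r)|\le1/2q$, the function $g\mapsto h(gx)$ takes every value on at least a fraction $1/2D$ of $B(r)$. We can therefore fix $h$ and a set $E$ of size at most $|\Omega|/q$ such that this property holds for all $x\notin E$, and such that $E$ contains the union just mentioned.

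Choose permutations $\theta_1,\dots,\theta_q$ of $\Omega$ for which the sets $\theta_iE$ are disjoint. For a word $w$ put $w_i=\theta_iw\theta_i^{-1}$. Let $\Omega_1$ be the union of the images of $\Omega_0$ under words of length less than $2n$. For each generator $s$ we have $\Omega_1\cup s\Omega_1\subseteq E$, so there is a single permutation $s^*$ which agrees with $s_i$ on $\theta_i\Omega_1$ for all $i$. We take $1^*=1$. All these permutations act on the second factor of $\Z/D\times\Omega$. Define also
\[ P_i(u,x)=\bigl(u+h(\theta_i^{-1}x),x\bigr). \]

Now fix $f$. Write $\|\sigma\|=d(f,\sigma f)$ for a permutation $\sigma$; this is a length function. Put $\En_i=\int\|w_i\|^2\,d\nu(w)$, and let $z$ be the point given by Lemma~\ref{smooth} for the $i$th action. Each generator moves $z$ by at most $(32\En_i/pn)^{1/2}$. Therefore, for every word $w$ of length at most $r$,
\begin{equation}\label{short}
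\|w_i\|\le2\sqrt{8\En_i}+\sqrt{32\En_i}=\sqrt{128\En_i}.
\end{equation}
If $w$ represents $g\in B(r)$ and $x\notin\theta_iE$, then $w_i^{-1}P_iw_i$ fixes the coordinate $x$ and adds $h(g\theta_i^{-1}x)$ to $u$. Averaging over $g$, we find that the contribution to $W(f)$ from $x\notin\theta_iE$ is at most
\[ 2\bigl(\,2\sqrt{128\En_i}+\|P_i\|\,\bigr)^2. \]
Each $x$ is omitted for at most one value of $i$. Hence
\begin{equation}\label{W}
W(f)\le\frac Cq\sum_i\bigl(\En_i+\|P_i\|^2\bigr).
\end{equation}

It remains to bound $\En_i$ using few permutations. The words whose images lie outside $T$ are removed by the stopping argument of Hoffmann-J\o rgensen~\cite{HJ}. Consider the random walk generated by the $i$th action, and put $t=6\sqrt{\En_i}$. By Lemma~\ref{smooth}, at any given time up to $n$ the length of the walk exceeds $t$ with probability at most $\frac14$. Stopping the walk when its length first exceeds $2t$, and comparing with time $n$, shows that this happens by time $n$ with probability at most $\frac13$. By \eqref{short} each step has length at most $2t$. The strong Markov property now shows that the length exceeds $4mt$ by time $n$ with probability at most $3^{-m}$. Splitting a walk of fewer than $2n$ steps into two parts, we obtain
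\[ \int\|w_i\|^4\,d\nu(w)\le C_2\En_i^2. \]
Take $\eps=1/4C_2$. By the Cauchy--Schwarz inequality, the words with image outside $T$ contribute at most half of $\En_i$.

If $w$ has image $g\in T$, then $w_i$ and $\hat g_i$ agree outside $\theta_i\Omega_0$. Let $e_i(s)$ be the contribution to $\|s^*\|^2$ from $x\in\theta_i\Omega_1$. The triangle inequality shows that the contribution to $\|w_i\|^2$ from $x\in\theta_i\Omega_0$ is at most $2n\sum e_i(s)$, the sum being over the letters of $w$. Consequently
\[ \En_i\le2\sum_{g\in T}\bar\nu(g)\|\hat g_i\|^2+8n^2\sum_s\mu(s)e_i(s). \]
Since $\sum_ie_i(s)\le\|s^*\|^2$ and $q=n^2$, this gives
\[ \frac1q\sum_i\En_i\le\frac2q\sum_i\sum_{g\in T}\bar\nu(g)\|\hat g_i\|^2+8\sum_s\mu(s)\|s^*\|^2. \]
Together with \eqref{W}, this proves the required inequality for a measure supported on the identity and the permutations $\hat g_i$, $s^*$ and $P_i$. As $|S|\le n$, the number of these is at most $e^{C_1H^*}$.
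\end{proof}

\begin{Thm}\label{dich}
There is an absolute constant $C_3$ with the following property. If
\[ \log|B(r)|>C_3H^* \]
for some $G$, $\mu$ and $n$ as above, then there exists an expander with respect to all Hadamard spaces.
\end{Thm}

\begin{proof}
We may assume that $C_0\ge1$. Put
\[ \gamma=3460\,C_0,\qquad m=\lceil2\gamma\rceil,\qquad k=\lceil e^{C_1H^*}\rceil,\qquad D=2(k+2)^{2m}. \]
If $C_3$ is large enough, then $8n^2D^2\le|B(r)|$, and Proposition~\ref{base} provides $\Omega$ and $\lambda_0$.

Let $V_j=(\Z/D)^j\times\Omega$. For a map $f$ from $V_j$ to a Hadamard space, let $\var_j(f)$ be its squared distance from the set of maps that depend only on the coordinate in $\Omega$. We claim that there is a probability measure $\kappa_j$, supported on at most $k+1$ permutations of $V_j$, such that
\[ \var_j(f)\le\gamma\,\En_{\kappa_j}(f)\qquad\text{for all }f. \]
This is trivial for $j=0$. Suppose that it holds for $j$, and put $\lambda=\frac12(\delta_1+\kappa_j)$. Then $\var_j\le2\gamma\En_\lambda$, and Lemma~\ref{smooth} gives
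\[ \var_j(f)\le(\sqrt8+\sqrt{32})^2\,\En_{\lambda_{[m]}}(f)=72\,\En_{\lambda_{[m]}}(f). \]
The support of $\lambda_{[m]}$ has at most $D/2$ elements. List each element $\sigma$ of it $\lceil\lambda_{[m]}(\sigma)D/2\rceil$ times, and complete the list with identities. We obtain permutations $\sigma_u$, $u\in\Z/D$, such that
\[ \var_j(f)\le144\,\E_u\,d(f,\sigma_uf)^2. \]

Identify $V_{j+1}$ with $\Z/D\times V_j$, and define $R(u,v)=(u,\sigma_uv)$. Let $\lambda_0$ act on the new factor $\Z/D$ and on $\Omega$. For a map $f$ on $V_{j+1}$ put $W=\E\, d(f(u,v),f(u',v))^2$. Applying Proposition~\ref{base} with the other coordinates fixed gives $W\le C_0\En_{\lambda_0}(f)$. We pass from $(u',v)$ to $(u',\sigma_uv)$ by way of $(u,v)$ and $(u,\sigma_uv)$, and find that
\[ \E_{u'}\var_j\bigl(f(u',\cdot)\bigr)\le432\bigl(2W+d(f,Rf)^2\bigr). \]
It follows that
\[ \var_{j+1}(f)\le2W+2\,\E_{u'}\var_j\bigl(f(u',\cdot)\bigr)\le1730\,W+864\,d(f,Rf)^2. \]
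So the claim holds with $\kappa_{j+1}=\frac12(\lambda_0+\delta_R)$.

Finally let $\rho$ permute $\Omega$ cyclically, and let $\bar f$ be a map depending only on the coordinate in $\Omega$ that is nearest to $f$. Then
\[ d(\bar f,\rho\bar f)\le2\sqrt{\var_j(f)}+d(f,\rho f), \]
and $\bar f$ lies within $|\Omega|\,d(\bar f,\rho\bar f)$ of a constant map. The set $\Omega$ does not depend on $j$. Hence the Schreier graphs on $V_j$ defined by $\rho$ and the support of $\kappa_j$, with loops added to make their degrees equal, form the required expander.
\end{proof}

\begin{Cor}\label{alt}
At least one of the following statements is true.
\begin{itemize}
\item[\rm(a)] There is an expander with respect to all Hadamard spaces.
\item[\rm(b)] Whenever a finitely generated group satisfies $\log|B(r)|\ge cr^\beta$, with $c>0$ and $0<\beta\le1$, every step law on it satisfies $H(n)\ge c'n^{\beta/2}$ for some $c'>0$. In particular, every group of exponential growth is diffusive.
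\end{itemize}
\end{Cor}

\begin{proof}
On a nonamenable group the entropy grows linearly~\cite{KV}. On an amenable group we may replace $\mu$ by $\frac12(\delta_1+\mu)$, as in Section~1. If (a) is false, then Theorem~\ref{dich} gives $H(n)+\log2n\ge c''n^{\beta/2}$ for all large $n$.
\end{proof}

\begin{Rmk}
The whole conjecture would therefore follow if every metric space of bounded geometry embedded coarsely in some Hadamard space. Bounded geometry cannot be dropped from this hypothesis, since there are metric spaces with no such embedding~\cite{EMN}. We do not decide here which alternative of Corollary~\ref{alt} holds.
\end{Rmk}

\begin{thebibliography}{99}
\bibitem{AV} G. Amir, B. Vir\'ag, \emph{Speed exponents of random walks on groups}, Int. Math. Res. Not. (2017).
\bibitem{BE} L. Bartholdi, A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. 189 (2012).
\bibitem{BNS} R. Bieri, W. D. Neumann, R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987).
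\bibitem{EMN} A. Eskenazis, M. Mendel, A. Naor, \emph{Nonpositive curvature is not coarsely universal}, Invent. Math. 217 (2019); arXiv:1808.02179.
\bibitem{Go} A. Gournay, \emph{Entropy, isoperimetry and the total variation profile of random walks}, arXiv:2610.16834.
\bibitem{Gr} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003).
\bibitem{HJ} J. Hoffmann-J\o rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974).
\bibitem{KV} V. A. Kaimanovich, A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
\bibitem{KLM} P. H. Kropholler, P. A. Linnell, J. A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. 104 (1988).
\bibitem{LP} J. R. Lee, Y. Peres, \emph{Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013).
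\bibitem{MN1} M. Mendel, A. Naor, \emph{Nonlinear spectral calculus and super-expanders}, Publ. Math. IH\'ES 119 (2014).
\bibitem{MN2} M. Mendel, A. Naor, \emph{Spectral calculus and Lipschitz extension for barycentric metric spaces}, Anal. Geom. Metr. Spaces 1 (2013).
\bibitem{MN3} M. Mendel, A. Naor, \emph{Expanders with respect to Hadamard spaces and random graphs}, Duke Math. J. 164 (2015).
\bibitem{M} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968).
\bibitem{MP} B. Morris, Y. Peres, \emph{Evolving sets, mixing and heat kernel bounds}, Probab. Theory Related Fields 133 (2005).
\bibitem{NS} A. Naor, L. Silberman, \emph{Poincar\'e inequalities, embeddings, and wild groups}, Compos. Math. 147 (2011).
\bibitem{RVW} O. Reingold, S. Vadhan, A. Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002).
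\bibitem{R} S. Rosset, \emph{A property of groups of non-exponential growth}, Proc. Amer. Math. Soc. 54 (1976).
\bibitem{St} R. Strebel, \emph{Notes on the Sigma invariants}, arXiv:1204.0214.
\bibitem{Stu} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).
\bibitem{T} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).
\bibitem{V} N. Th. Varopoulos, \emph{Groups of superpolynomial growth}, in: Harmonic analysis (Sendai, 1990), Springer (1991).
\bibitem{W} J. A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. 2 (1968).
\bibitem{Z} T. Zheng, \emph{On FC-central extensions of groups of intermediate growth}, arXiv:2001.07814.
\end{thebibliography}
\end{document}
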